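\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[margin=1.0in]{geometry}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[prop]{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\rG}{{\rm G}}
\newcommand{\bR}{\mathbb R}
\newcommand{\bn}{\bar\nabla}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
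\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\allowdisplaybreaks

\begin{document}

\title[Sharp well-posedness for the heterotic $\rG_2$ flow]{The sharp range of well-posedness for the heterotic $\rG_2$ flow and the Laplacian coflow}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine all parameters for which the generic heterotic $\rG_2$ flow of Garcia-Fernandez, Moreno, Payne and Streets is well posed on a compact manifold. Short-time existence was known for $C<-\frac13$. We prove that it persists at $C=-\frac13$, where parabolicity is lost, and that it fails for every $C>-\frac13$. In the latter range the initial data admitting a smooth solution are dense, but meagre. For every $C$, solutions are unique both forward and backward in time. The same classification holds for the modified Laplacian coflows. In particular, the short-time existence problem for the Laplacian coflow, with either sign, has a negative answer, and so does the one for the dilaton coflow. A reduction to the backward curve shortening flow gives explicit data on the seven-torus from which the Laplacian coflow cannot be started.
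\end{abstract}

\maketitle

\section{Introduction}

Whether a flow of $\rG_2$-structures can be started at all is a delicate question. For the Laplacian flow of closed structures it was answered positively by Bryant and Xu \cite{BX}. The coclosed analogue, the Laplacian coflow $\partial_t\psi=\pm\Delta_\psi\psi$, is due to Karigiannis, McKay and Tsui \cite{KMT}, who used the minus sign. Grigorian \cite{Gri13} found that its symbol is indefinite. He obtained short-time existence for the modified coflow
\begin{equation}\label{eq:coflow}
\frac{\partial}{\partial t}\psi=\Delta_\psi\psi+k\,d\big((A-\tr T)\varphi\big),\qquad d\psi=0,
\end{equation}
with $k=2$ and $A\in\bR$, and noted that his proof applies to all $k>1$ \cite[\S5.1]{Gri16}. For the unmodified coflow the problem has remained open; see \cite[\S5.2]{Lot} and, recently, \cite[\S4.5]{DP}.

Motivated by string theory \cite{AMP}, Garcia-Fernandez, Moreno, Payne and Streets \cite{GMPS} coupled the coflow to a dilaton function $\phi$. Their \emph{generic heterotic $\rG_2$ flow} is
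\begin{equation}\label{eq:het}
\begin{split}
\frac{\partial}{\partial t}\big(e^{-4\phi}\psi\big)&=-dH_\varphi+\frac74C\,d(\tau_0\varphi),\\
\frac{\partial}{\partial t}\phi&=e^{4\phi}\Big(\Delta\phi-\gamma|d\phi|^2+\frac14|\tau_3|^2-\sigma\tau_0^2\Big),
\end{split}
\end{equation}
where $H_\varphi=\frac16\tau_0\varphi-\tau_1\lrcorner\psi-\tau_3$ and $C,\gamma,\sigma\in\bR$. For each $\tau\in H^4(M,\bR)$ it preserves the space
\[
\cC_\tau=\big\{(\varphi,\phi)\in\Omega^3_+\times C^\infty(M)\ :\ d(e^{-4\phi}\psi)=0,\ [e^{-4\phi}\psi]=\tau\big\}.
\]
They prove short-time existence and uniqueness for $C<-\frac13$ \cite[Theorem 1.1]{GMPS}. Karigiannis, Picard and Suan \cite{KPS} independently reached the same range for a subfamily of \eqref{eq:het}. The member of that subfamily singled out by string theory, the \emph{dilaton coflow}, has $C=0$, and they leave its existence open. Li, Li and Miao \cite{LLM} have since proved backward uniqueness and an extension criterion for $C=-\frac43$.

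In this work we settle the initial value problem for all values of the parameters. Throughout, $M$ is a compact oriented spin $7$-manifold without boundary. Solutions are smooth in space and time, up to and including the initial time. We give $\cC_\tau$ the $C^\infty$ topology, in which it is a Baire space.

\begin{thm}[cf.\ Theorems \ref{t:exist} and \ref{t:nonexist}]\label{t:main1}
Let $\tau\in H^4(M,\bR)$ and $C,\gamma,\sigma\in\bR$.
\begin{enumerate}
\item If $C\leq-\frac13$, every point of $\cC_\tau$ is the initial value of a solution of \eqref{eq:het} on some interval $[0,t_0)$. The time $t_0$ can be chosen locally uniformly, and the solution depends continuously on its initial value.
\item If $C>-\frac13$, the points of $\cC_\tau$ that are initial values of a solution on some interval $[0,t_0)$ form a dense, meagre subset.
\item For every $C$, the points of $\cC_\tau$ that are final values of a solution on some interval $(-t_0,0]$ form a dense, meagre subset.
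\end{enumerate}
\end{thm}

\noindent Thus, for $C>-\frac13$, an arbitrarily small perturbation of any initial condition makes the flow solvable, and another makes it unsolvable. Uniqueness, on the other hand, holds in the whole range.

\begin{thm}[cf.\ Theorem \ref{t:unique}]\label{t:main2}
For all $C,\gamma,\sigma\in\bR$, two solutions of \eqref{eq:het} in $\cC_\tau$ that agree at one time agree on their common interval of definition.
\end{thm}

The proofs treat the coflows at the same time.

\begin{thm}\label{t:main3}
Let $k,A\in\bR$. Theorems \ref{t:main1} and \ref{t:main2} hold for the flow \eqref{eq:coflow} on the space of coclosed $\rG_2$-structures with $[\psi]=\tau$, with $C=\frac23-k$. In particular, \eqref{eq:coflow} is well posed exactly when $k\geq1$.
\end{thm}

Coclosed $\rG_2$-structures exist on every $M$ as above \cite{CN}, so the next statement is never vacuous. Its first part is the case $k=0$ of Theorem \ref{t:main3}, and its second part follows from Theorem \ref{t:main1} and Remark \ref{r:KPS}.

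\begin{cor}\label{c:main}
For a residual set of coclosed $\rG_2$-structures in each cohomology class, neither $\partial_t\psi=\Delta_\psi\psi$ nor $\partial_t\psi=-\Delta_\psi\psi$ has a solution for any positive time. The dilaton coflow has no solution for a residual set of initial data in each $\cC_\tau$.
\end{cor}

The symbol computations of \cite{Gri13,GMPS,KPS} locate the threshold, but they do not decide existence at it or beyond it. Our starting point is that, in a suitable gauge, the metric and the dilaton satisfy heat equations, while $u=\tr T$ satisfies a scalar equation with diffusion coefficient proportional to $-(C+\frac13)$. The remaining derivatives of $\varphi$ are controlled by an elliptic identity. At $C=-\frac13$ the equation for $u$ is a transport equation, and energy estimates close without loss of derivatives. For arbitrary $C$, one Carleman estimate gives both uniqueness and an inequality that any two solvable initial data must satisfy. Rapidly oscillating perturbations violate this inequality.

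The tools are classical. We use DeTurck's gauge \cite{DeT}, Carleman and convexity estimates in the manner of \cite{LP,AN}, and Kotschwar's idea \cite{Kot} of coupling such estimates for parabolic and ordinary differential inequalities. The use of Baire category to disprove solvability goes back to Lewy \cite{Lew}.

In Section \ref{s:red} we apply uniqueness to the ansatz of \cite{KMT,Gri16}. This produces explicit coclosed $\rG_2$-structures on the flat seven-torus with no solution of the Laplacian coflow, symmetric or not.

\section{Preliminaries in \texorpdfstring{$\rG_2$}{G2}-geometry}

\subsection{Torsion and variation of \texorpdfstring{$\rG_2$}{G2}-structures}

We follow the conventions of \cite[\S2]{GMPS}. Let $\Omega^3_+$ be the space of $\rG_2$-structures inducing the orientation of $M$. For $\varphi\in\Omega^3_+$ we write $g$ for the metric, $\nabla$ for its Levi-Civita connection, and $\psi=\star\varphi$. Vectors and $1$-forms are identified using $g$, and $\{e_i\}$ is a $g$-orthonormal frame. The symbol $\diamond$ denotes the infinitesimal action of endomorphisms on forms, so that $g\diamond\psi=4\psi$.

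The torsion is defined by $\nabla_i\varphi=T_{ij}\,e_j\lrcorner\psi$. It is related to the torsion forms by
\begin{gather*}
d\varphi=\tau_0\psi+3\tau_1\wedge\varphi+\star\tau_3=T_{\rm sym}\diamond\psi+3\tau_1\wedge\varphi,\\
d\psi=4\tau_1\wedge\psi+\tau_2\wedge\varphi,\qquad T=T_{\rm sym}-\tau_1\lrcorner\varphi-\tfrac12\tau_2 .
\end{gather*}
We set
\[
u=\tr T=\tfrac74\tau_0=\tfrac14\langle d\varphi,\psi\rangle .
\]
The $\rG_2$-Bianchi identity \cite[Theorem 4.2]{Kar} reads
\begin{equation}\label{eq:bianchi}
\nabla_iT_{jk}-\nabla_jT_{ik}=\big(\tfrac12R_{ijmn}-T_{im}T_{jn}\big)\varphi_{mnk}.
\end{equation}
Every variation of $\varphi$ splits orthogonally as $\dot\varphi=S\diamond\varphi+X\lrcorner\psi$ with $S$ symmetric, and $|X\lrcorner\psi|^2=|X\wedge\varphi|^2=4|X|^2$. By \cite[\S3]{Kar},
\begin{equation}\label{eq:var}
\dot g=2S,\qquad \dot\psi=S\diamond\psi-X\wedge\varphi,\qquad \dot u=\Div X-6\langle X,\tau_1\rangle-\langle S,T\rangle .
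\end{equation}
The last formula is the trace of the variation formula for $T$.

\subsection{Conformally coclosed \texorpdfstring{$\rG_2$}{G2}-structures}

To a pair $w=(\varphi,\phi)$ we associate
\[
a=e^{4\phi},\qquad \Psi=e^{-4\phi}\psi,\qquad U=(g,\phi).
\]
The map $w\mapsto(\Psi,\phi)$ is a fibrewise diffeomorphism onto an open set. It identifies $\cC_\tau$ with an open subset of a closed affine subspace of a Fr\'echet space. If $d\Psi=0$, then $\tau_1=d\phi$ and $\tau_2=0$. In this case \cite[Proposition 2.5 and the proof of Proposition 3.2]{GMPS} give
\begin{equation}\label{eq:dH}
\begin{split}
dH_\varphi&=-\tfrac13du\wedge\varphi+\big(\Ric-\tfrac14H_\varphi^2+4\nabla^2\phi-\tfrac14\langle dH_\varphi,\psi\rangle g\big)\diamond\psi,\\
\langle dH_\varphi,\psi\rangle&=-4\Delta\phi+\tfrac76\tau_0^2+12|d\phi|^2-|\tau_3|^2 .
\end{split}
\end{equation}

Fix a background metric $\bar g$ with Levi-Civita connection $\bn$. We write $\cO_j$ for any tensor whose value at $x$ is a smooth function of $x$ and the $j$-jet of $w$ at $x$, and $*$ for a contraction. For example, $T$ and $d\phi$ are of type $\cO_1$. Since $d\varphi=e_i\wedge\bn_i\varphi$, and $\bn_i\varphi$ and $\bn_i\psi$ are related as $\dot\varphi$ and $\dot\psi$ are in \eqref{eq:var}, we have
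\begin{equation}\label{eq:u}
4u=\langle\bn_i\varphi,e_i\lrcorner\psi\rangle=-a\langle\bn_i\Psi,e_i\wedge\varphi\rangle .
\end{equation}
We shall use the vector fields
\[
W^m=g^{ij}(\Gamma_{ij}^m-\bar\Gamma_{ij}^m),\qquad D^m=g^{ml}g^{ij}\bn_ig_{jl}.
\]
The next lemma is a form of the computation behind the DeTurck trick for flows of $\rG_2$-structures (cf.\ \cite{DGK}).

\begin{lemma}\label{l:rough}
If $d\Psi=0$, then
\begin{equation}\label{eq:rough}
g^{ij}\bn_i\bn_j\varphi=-\Ric\diamond\varphi+\nabla u\lrcorner\psi+\cL_W\varphi+\cO_1 .
\end{equation}
In particular,
\begin{equation}\label{eq:ell}
g^{ij}\bn_i\bn_j\varphi=\cO_0*\bn u+\cO_0*\bn^2g+\cO_1 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\Xi=\Gamma-\bar\Gamma$, so that $\bn_i\varphi=\nabla_i\varphi+\Xi_i\diamond\varphi$. With $(\Div T)_j=\nabla_iT_{ij}$, this gives
\[
g^{ij}\bn_i\bn_j\varphi=(\Div T)\lrcorner\psi+(g^{ij}\nabla_i\Xi_j)\diamond\varphi+\cO_1 .
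\]
Up to $\cO_1$, the tensor $\nabla_i\Xi_{kj}^m-\nabla_k\Xi_{ij}^m$ is the curvature of $g$. Hence $g^{ij}\nabla_i\Xi_{jk}^m=-\Ric_k^m+\nabla_kW^m+\cO_1$. Moreover $\cL_W\varphi=(\nabla W)\diamond\varphi+\cO_1$.

It remains to identify $\Div T$. Contract $i$ with $k$ in \eqref{eq:bianchi}. The curvature term vanishes by the first Bianchi identity, so $\nabla_iT_{ji}=\nabla_ju+\cO_1$. The skew part of $T$ is $-d\phi\lrcorner\varphi$, whose divergence is $\cO_1$ because $\nabla^2\phi$ is symmetric. Therefore $\Div T=\nabla u+\cO_1$.
\end{proof}

\subsection{Sobolev norms}

Let $(\cdot,\cdot)_s$ and $\|\cdot\|_s$ denote the $H^s$ inner product and norm of $\bar g$. We use the Moser inequalities \cite[Ch.~13, \S3]{Tay}:
\begin{equation}\label{eq:moser}
\begin{split}
\|f_1*f_2\|_s&\leq K\big(\|f_1\|_{C^0}\|f_2\|_s+\|f_1\|_s\|f_2\|_{C^0}\big),\\
\|\bn^s(f_1*f_2)-f_1*\bn^sf_2\|_0&\leq K\big(\|f_1\|_{C^1}\|f_2\|_{s-1}+\|f_1\|_s\|f_2\|_{C^0}\big),\\
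\|\cO_j\|_s&\leq K(1+\|w\|_{s+j}).
\end{split}
\end{equation}
The last one holds as long as the $j$-jet of $w$ stays in a compact set. The positive constants $K$ and $c$ may change from line to line.

\section{The gauge-fixed heterotic \texorpdfstring{$\rG_2$}{G2} flow}

\subsection{Flow equations}

In this section we put \eqref{eq:coflow} and \eqref{eq:het} into a common form and fix the gauge. Consider
\begin{equation}\label{eq:flow}
\partial_t\Psi=d\big(-H_\varphi+(Cu+B)\varphi\big),\qquad \partial_t\phi=a(\Delta\phi+Q),
\end{equation}
with $B,C\in\bR$, on a space $\cX$ of one of the following two kinds.
\begin{enumerate}
\item[(I)] $\cX=\cC_\tau$ and $Q=-\gamma|d\phi|^2+\frac14|\tau_3|^2-\sigma\tau_0^2$.
\item[(II)] $\cX=\cC_\tau\cap\{\phi=0\}$ and $Q=0$.
\end{enumerate}
Case (I) with $B=0$ is \eqref{eq:het}. In case (II) one has $-H_\varphi=\star d\varphi-\frac23u\varphi$, so the choice $C=\frac23-k$, $B=kA$ gives \eqref{eq:coflow}. We abbreviate \eqref{eq:flow} to $\partial_tw=P(w)$ and put
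\[
\kappa=-\big(C+\tfrac13\big).
\]
A solution will always be a smooth path in $\cX$.

\begin{lemma}\label{l:SX}
For $w\in\cX$, the $3$-form component of $P(w)$ is $S\diamond\varphi+X\lrcorner\psi$, where
\[
S=-a(\Ric+4\nabla^2\phi)+\cO_1,\qquad X=a\big(\kappa\,du-3(Cu+B)\,d\phi\big).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:dH} and the formula for $d\varphi$,
\[
\partial_t\Psi=\big(-\kappa\,du+3(Cu+B)d\phi\big)\wedge\varphi-\big(\Ric+4\nabla^2\phi+(\Delta\phi)g+\cO_1\big)\diamond\psi .
\]
In $\partial_t\psi=a\,\partial_t\Psi+(\partial_t\phi)\,g\diamond\psi$ the terms containing $\Delta\phi$ cancel. Now compare with \eqref{eq:var}.
\end{proof}

\begin{rmk}\label{r:KPS}
The flows of \cite{KPS} consist of the first equation in \eqref{eq:het}, written with $f=2\phi$ and the constant $C+\frac43$, and the requirement that $e^{-8\phi}{\rm vol}_g$ be independent of time. This requirement says $8\partial_t\phi=\tr S$. Since $4\tr S=a\langle\partial_t\Psi,\psi\rangle+28\partial_t\phi$, it is equivalent to $4\partial_t\phi=a\langle\partial_t\Psi,\psi\rangle$. By \eqref{eq:dH}, this is the second equation in \eqref{eq:het} with $\gamma=3$ and $\sigma=\frac7{24}-\frac{49}{16}C$. The dilaton coflow is the case $C=0$.
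\end{rmk}

\subsection{Gauge fixing}

Let $\nu=\pm1$ record the direction of time. The \emph{gauge-fixed flow} associated with $\partial_tw=\nu P(w)$ is
\begin{equation}\label{eq:gauge}
\partial_tw=\nu P(w)+\cL_{V(w)}w,\qquad V(w)=\nu a(W+4\nabla\phi)+(1-\nu)aD .
\end{equation}
The term $D$ only appears in the backward direction, where it makes the equation for the gauge transformation parabolic.

\begin{lemma}\label{l:gauge}
Let $\hat w_t$ solve \eqref{eq:gauge}, and let $G_t$ be the flow of $-V(\hat w_t)$ that equals the identity at a chosen time $t_1$. Then $w_t=G_t^*\hat w_t$ solves $\partial_tw=\nu P(w)$. Conversely, every solution of $\partial_tw=\nu P(w)$ on $[0,t_0)$ arises in this way, with $t_1=0$, after decreasing $t_0$.
\end{lemma}

\begin{proof}
The first claim follows from the diffeomorphism invariance of $P$. For the converse, consider
\[
\partial_tF_t=dF_t\big(V(F_t^*w_t)\big),\qquad F_0={\rm id}.
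\]
This is a quasilinear second-order system for $F_t\colon M\to M$. A variation $dF(Z)$ of $F$ changes $F^*g$ by $\cL_ZF^*g$. To top order, it therefore changes $W$ by $\Delta Z$ and $D$ by $\Delta Z+\nabla\Div Z$. So the principal symbol is conjugate to $a\big(|\xi|^2\,{\rm id}+(1-\nu)\xi\otimes\xi\big)$, which is positive definite. The system is parabolic, and has a smooth solution by diffeomorphisms for a short time \cite[Ch.~15]{Tay}. Then $\hat w_t=F_t^*w_t$ solves \eqref{eq:gauge}, and $F_t^{-1}$ is the flow of $-V(\hat w_t)$.
\end{proof}

Write $L=a\,g^{ij}\bn_i\bn_j$.

\begin{prop}\label{p:system}
At any $w\in\cX$, the right-hand side of \eqref{eq:gauge} induces the variations
\begin{align}
\partial_t\varphi&=\nu\big(L\varphi+(\kappa-1)a\nabla u\lrcorner\psi\big)+(1-\nu)a\cL_D\varphi+\cO_1,\label{eq:phi3}\\
\partial_tU&=\nu LU+(1-\nu)(a\cL_Dg,0)+\cO_1,\label{eq:U}\\
\partial_tu&=\nu\kappa Lu+Y(u)+\cO_1*\bn^2U+\cO_1,\label{eq:uu}
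\end{align}
where $Y$ is a vector field of type $\cO_1$. All these terms depend smoothly on $C$.
\end{prop}

\begin{proof}
We have $\cL_{a(W+4\nabla\phi)}\varphi=a\cL_W\varphi+4a\nabla^2\phi\diamond\varphi+\cO_1$. Together with Lemma \ref{l:SX} and \eqref{eq:rough}, this gives \eqref{eq:phi3}.

The differential of $\varphi\mapsto g$ sends $L\varphi$ to $Lg+\cO_1$, sends $\cL_D\varphi$ to $\cL_Dg$, and annihilates $\nabla u\lrcorner\psi$. This proves the first component of \eqref{eq:U}. The second is immediate from \eqref{eq:flow}.

Finally, \eqref{eq:var} gives
\[
\partial_tu=\nu\big(\Div X-6\langle X,d\phi\rangle-\langle S,T\rangle\big)+V(u).
\]
Insert Lemma \ref{l:SX}. The only second derivatives of $w$ that occur are those in $\Ric$, $\nabla^2\phi$, $du$ and $\kappa\Delta u$, and \eqref{eq:uu} follows.
\end{proof}

For $N\geq1$, set
\[
\cX_N=\{w\in\cX\ :\ \|w\|_{C^3}\leq N,\ g\geq N^{-1}\bar g\}.
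\]
The tensor $g\otimes{\rm vol}_g$ is a cubic polynomial in $\varphi$. Hence $g\leq K\bar g$ on $\cX_N$, and the $3$-jets of its elements lie in a compact set.

\section{Short-time existence}

In this section $\nu=1$. We first construct solutions for $\kappa\neq0$, and then pass to the limit $\kappa\downarrow0$.

\subsection{The nondegenerate case}

Part (1) of the next proposition is the known existence result \cite{Gri13,GMPS,KPS}. It is included because the proof of part (2) yields it as well.

\begin{prop}\label{p:nondeg}
Let $w_0\in\cX$.
\begin{enumerate}
\item If $\kappa>0$, then \eqref{eq:gauge} has a solution on some interval $[0,t_0)$ with initial value $w_0$.
\item If $\kappa<0$, then every neighbourhood of $w_0$ in $\cX$ contains a solution of \eqref{eq:gauge} defined on an open interval.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: the linear model.} Let $\cV=d\Omega^3\oplus C^\infty(M)$ in case (I), and $\cV=d\Omega^3\oplus0$ in case (II). Write $(\Psi,\phi)=(\Psi_0,\phi_0)+y$ with $y\in\cV$. In these variables the right-hand side of \eqref{eq:gauge} lies in $\cV$, because $\cL_V\Psi=d(V\lrcorner\Psi)$. By \eqref{eq:phi3}, \eqref{eq:U}, \eqref{eq:var} and \eqref{eq:u}, it equals
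\[
\Big(L\Psi+\frac{\kappa-1}4\,a\,\langle\bn_i\bn_j\Psi,e_j\wedge\varphi\rangle\,e_i\wedge\varphi,\ L\phi\Big)+\cO_1 .
\]
Using the tensors $g$, $a$ and $\varphi$ of $w_0$, define on all of $\Omega^4\oplus C^\infty(M)$ the operator
\[
\cD(\chi,f)=\Big(-d(a\,d^\star\chi)-d^\star(a\,d\chi)+\frac{1-\kappa}4\,d\big(a\langle d^\star\chi,\varphi\rangle\varphi\big),\ -d^\star(a\,df)\Big).
\]
Its principal part is that of the previous display at $y=0$. So the flow takes the form
\begin{equation}\label{eq:y}
\partial_ty=\cD y+\cN(y),\qquad \cN(y)=b(y)*\bn^2y+\cO_1\in\cV,
\end{equation}
where $b$ is a smooth fibrewise function with $b(0)=0$.

The operator $\cD$ is self-adjoint in the $L^2$ product of $w_0$. Its symbol has the eigenvalue $\kappa a|\xi|^2$ on $(\xi\wedge\varphi,0)$ and the eigenvalue $a|\xi|^2$ on the orthogonal complement, so $\cD$ is elliptic. It preserves both exact and coclosed forms. Thus $\cV$ has an orthonormal basis of eigenvectors, with eigenvalues $\mu_j$, and $\|y\|_m^2$ is equivalent to $\sum(1+|\mu_j|)^my_j^2$. If $\kappa>0$, the $\mu_j$ are bounded above by some $\Lambda\geq0$. If $\kappa<0$, put $\Lambda=0$.

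\emph{Step 2: a fixed point.} For $t_0\leq1$, let
\[
\cY_s=L^2([0,t_0];H^{s+2})\cap H^1([0,t_0];H^s)\cap C^0([0,t_0];H^{s+1}),
\]
with the sum of the three norms. For $r$ with values in the closure of $\cV$, define $y=\cG r$ by
\[
\dot y_j=\mu_jy_j+r_j,\qquad y_j(0)=0\ \text{ if }\mu_j\leq\Lambda,\qquad y_j(t_0)=0\ \text{ if }\mu_j>\Lambda .
\]
Each $y_j$ is the convolution of $r_j$ with a kernel bounded by $Ke^{-|\mu_jt|}$ on $[-1,1]$. By Young's inequality,
\[
(1+|\mu_j|)^2\|y_j\|^2_{L^2}+(1+|\mu_j|)\sup y_j^2+\|\dot y_j\|^2_{L^2}\leq K\|r_j\|_{L^2}^2 .
\]
Hence $\|\cG r\|_{\cY_s}\leq K\|r\|_{L^2H^s}$, with $K$ independent of $t_0$.

Fix $s\geq4$, so that $H^s$ is an algebra. For $y,y'$ in a ball of small radius $R$ about $0$ in $\cY_s$,
\[
\|\cN(0)\|_{L^2H^s}\leq K\sqrt{t_0},\qquad \|\cN(y)-\cN(y')\|_{L^2H^s}\leq K(R+\sqrt{t_0})\|y-y'\|_{\cY_s}.
\]
For small $t_0$, the contraction principle gives $y=\cG\cN(y)$ with values in the closure of $\cV$ and $\|y\|_{\cY_s}\leq K\sqrt{t_0}$. This $y$ solves \eqref{eq:y}, and $y(0)=0$ if $\kappa>0$.

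\emph{Step 3: smoothness.} If $f\in\cY_0$ vanishes at $t=0$ and $t=t_0$, then, in the $L^2$ norm of $w_0$,
\[
\int_0^{t_0}\|\partial_tf-\cD f\|^2dt=\int_0^{t_0}\big(\|\partial_tf\|^2+\|\cD f\|^2\big)dt .
\]
Put $\cR=\partial_t-\cD-b(y)*\bn^2$. We have $\sup|b(y)|\leq K\sqrt{t_0}$, so if $t_0$ was chosen small enough, ellipticity gives
\begin{equation}\label{eq:base}
\|f\|_{\cY_0}\leq K\big(\|\cR f\|_{L^2H^0}+\|f\|_{L^2H^0}\big).
\end{equation}
Consider cutoffs $\zeta(t)$ that vanish near $t_0$, and also near $0$ if $\kappa<0$. Suppose that $\zeta y\in\cY_m$ for all such $\zeta$ and some $m\geq s$. For smooth vector fields $Z_i$, the section $f=\zeta\bn_{Z_1}\cdots\bn_{Z_m}y$ vanishes at both ends. Differentiating \eqref{eq:y} and using \eqref{eq:moser} shows that $\cR f\in L^2H^1$. The coefficients of $\cR$ are bounded in $C^1$, so \eqref{eq:base} applied to spatial difference quotients gives $f\in\cY_1$. Thus $\zeta y\in\cY_{m+1}$.

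By induction and \eqref{eq:y}, $y$ is smooth for $0<t<t_0$, and up to $t=0$ if $\kappa>0$. This proves (1). Since $\sup_t\|y\|_{s+1}\leq K\sqrt{t_0}$, with $s$ arbitrary and $t_0$ as small as we like, it also proves (2).
\end{proof}

\subsection{The critical parameter}

The following estimate does not use the diffusion in the equation for $u$.

\begin{lemma}\label{l:tame}
Let $0\leq\kappa\leq\kappa_0$, and let $w$ be a solution of \eqref{eq:gauge} in $\cX_N$ on $[0,t_0]$, where $t_0\leq1$. For every $s\geq2$,
\[
\|w(t)\|_{s+1}\leq K\big(1+\|w(0)\|_{s+1}\big),
\]
where $K$ depends on $s$, $N$ and $\kappa_0$, but not on $\kappa$, $t_0$ or $w$.
\end{lemma}

\begin{proof}
Set $E=1+\|U\|_{s+1}^2+\|u\|_s^2$. By \eqref{eq:moser}, $E\leq K(1+\|w\|_{s+1}^2)$. Conversely, the elliptic estimate for \eqref{eq:ell}, together with \eqref{eq:moser}, gives
\[
\|w\|_{s+1}\leq K\big(1+\|U\|_{s+1}+\|u\|_s+\|w\|_s\big).
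\]
The last term can be absorbed by interpolation, as $\|w\|_0\leq K$. So $E$ is comparable to $1+\|w\|_{s+1}^2$, and it suffices to show $\dot E\leq KE$.

Commuting $\bn^m$ with $L$ by \eqref{eq:moser} and integrating by parts once, we get for any tensor $f$
\begin{equation}\label{eq:garding}
(Lf,f)_m\leq-c\|f\|_{m+1}^2+K\|f\|_m^2+K\|f\|_{C^2}^2\big(1+\|U\|_m^2\big).
\end{equation}
Take $f=U$ and $m=s+1$. Since $(\cO_1,U)_{s+1}\leq K\|\cO_1\|_s\|U\|_{s+2}$, equation \eqref{eq:U} yields
\[
\frac{d}{dt}\|U\|_{s+1}^2\leq-c\|U\|_{s+2}^2+KE .
\]
Next take $f=u$ and $m=s$ in \eqref{eq:garding}. As $\kappa\geq0$, this gives $\kappa(Lu,u)_s\leq KE$. For the transport term in \eqref{eq:uu}, we have $(\bn_Y\bn^ju,\bn^ju)_0\leq K\|u\|_s^2$ for $j\leq s$ by the divergence theorem. The commutators are controlled by \eqref{eq:moser}, so
\[
(Y(u),u)_s\leq K\big(\|Y\|_{C^1}\|u\|_s+\|Y\|_s\|u\|_{C^1}\big)\|u\|_s\leq KE .
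\]
The remaining terms of \eqref{eq:uu} have $H^s$ norm at most $K(\|U\|_{s+2}+E^{1/2})$. Altogether,
\[
\dot E\leq-c\|U\|_{s+2}^2+KE^{1/2}\|U\|_{s+2}+KE\leq KE .\qedhere
\]
\end{proof}

\begin{thm}\label{t:exist}
If $\kappa\geq0$, every $w_0\in\cX$ is the initial value of a solution of \eqref{eq:flow}. The existence time is locally uniform in $(\kappa,w_0)\in[0,\infty)\times\cX$, and the solution depends continuously on $(\kappa,w_0)$.
\end{thm}

\begin{proof}
Choose $N$ and $r>0$ such that every $w\in\cX$ with $\|w-w_0\|_{C^3}\leq r$ lies in $\cX_N$. For $0<\kappa\leq\kappa_0$, let $w^\kappa$ be a solution of \eqref{eq:gauge} starting at $w_0$ that cannot be extended. It exists by Proposition \ref{p:nondeg}(1).

As long as $t\leq1$ and $\|w^\kappa-w_0\|_{C^3}\leq r$, Lemma \ref{l:tame} bounds all spatial derivatives of $w^\kappa$ independently of $\kappa$. The equation then bounds the time derivatives. In particular $\|\partial_tw^\kappa\|_{C^3}\leq K_1$, where $K_1$ depends only on $N$, $\kappa_0$ and a bound for $\|w_0\|_9$. So these estimates persist up to the time $t_*=\min\{1,r/(2K_1)\}$. The solution does not end before $t_*$: otherwise it would converge smoothly to a point of $\cX$, and Proposition \ref{p:nondeg}(1) would continue it.

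By the Arzel\`a--Ascoli theorem, a sequence $w^{\kappa_i}$ with $\kappa_i\to0$ converges smoothly on $M\times[0,t_*]$ to a solution of \eqref{eq:gauge} with $\kappa=0$. For all $\kappa\in[0,\kappa_0]$, Lemma \ref{l:gauge} now gives a solution of \eqref{eq:flow} on $[0,t_*]$.

The time $t_*$ can be chosen uniformly for initial values near $w_0$. Along a convergent sequence of parameters and initial values, the gauge-fixed solutions are bounded in every $C^m$. Every subsequential limit solves the limiting problem, and is unique by Theorem \ref{t:unique}, whose proof does not use this section. So the gauge-fixed solutions converge, and with them the diffeomorphisms $G_t$ of Lemma \ref{l:gauge}.
\end{proof}

\section{Carleman estimates and uniqueness}

\subsection{Equations for the difference of two solutions}

In this section $\kappa\in\bR$ and $\nu=\pm1$ are fixed but arbitrary. Let $w,w'$ be two solutions of \eqref{eq:gauge} in $\cX_N$ on $[0,1/N]$, and put
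\[
v=w-w',\qquad h=(h_1,h_2)=U-U',\qquad z=u-u' .
\]
Constants may depend on $N$, $\bar g$ and the parameters of the flow, but not on the two solutions. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2$ product and norm of $g(t)$. Using the first solution $w$, define
\[
\cA h=\nu\nabla_i(a\nabla_ih)+(1-\nu)\big(\cL_{a\Div h_1}g,\,0\big),\qquad \cB z=\nu\kappa\nabla_i(a\nabla_iz).
\]
These operators are self-adjoint, with
\begin{equation}\label{eq:forms}
(\cA h,h)=-\int_Ma\big(\nu|\nabla h|^2+2(1-\nu)|\Div h_1|^2\big),\qquad (\cB z,z)=-\nu\kappa\int_Ma|\nabla z|^2 .
\end{equation}
The symbol of $\cA$ has eigenvalues $a|\xi|^2$ times $\nu$, $1$ and $2-\nu$. So $\cA$ is elliptic, although it is indefinite when $\nu=-1$. The operator $\cB$ is elliptic if $\kappa\neq0$.

\begin{lemma}\label{l:diff}
There is a vector field $Y$, bounded in $C^1$, such that
\begin{align}
\|\partial_th-\cA h\|&\leq K\|v\|_1,\label{eq:dh}\\
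\|\partial_tz-\cB z-Y(z)\|&\leq K\big(\|h\|_2+\|v\|_1\big),\label{eq:dz}\\
\tfrac{d}{dt}\|v\|^2&\leq K\|v\|_1^2,\label{eq:dv}\\
\|v\|_1&\leq K\big(\|h\|_1+\|z\|+\|v\|\big).\label{eq:elldiff}
\end{align}
\end{lemma}

\begin{proof}
The values of a term $\cO_1$ at $w$ and $w'$ differ by at most $K(|v|+|\bn v|)$. The derivatives $\bn^2w'$ and $\bn^2u'$ are bounded. Subtracting the two copies of \eqref{eq:U}, and of \eqref{eq:uu}, therefore gives \eqref{eq:dh} and \eqref{eq:dz}.

By Proposition \ref{p:system} and \eqref{eq:u}, the flow has the form $\partial_tw=\cO_0*\bn^2w+\cO_1$. Hence $\partial_tv=\cO_0*\bn^2v$ up to an error bounded by $K(|v|+|\bn v|)$. One integration by parts gives \eqref{eq:dv}.

Likewise, \eqref{eq:ell} gives $g^{ij}\bn_i\bn_j(\varphi-\varphi')=\cO_0*\bn z+\cO_0*\bn^2h$ up to such an error. Pairing with $\varphi-\varphi'$ and integrating by parts, we find
\[
\|\varphi-\varphi'\|_1^2\leq K\|v\|_1\big(\|z\|+\|h\|_1+\|v\|\big).
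\]
Since $\phi-\phi'=h_2$, this implies \eqref{eq:elldiff}.
\end{proof}

\subsection{Carleman estimates}

For $\alpha\geq\beta\geq N$, set
\[
\theta(t)=t-\tfrac12\beta t^2,\qquad t_\beta=\frac1{2\beta},\qquad \varepsilon=e^{-2\alpha\theta(t_\beta)}=e^{-3\alpha/(4\beta)} .
\]
On $[0,t_\beta]$ we have $\frac12\leq\dot\theta\leq1$ and $\ddot\theta=-\beta$. Define
\[
I_j(f)=\int_0^{t_\beta}e^{-2\alpha\theta}\|f\|_j^2\,dt .
\]
The constants $K$ and $c$ below are independent of $\alpha$ and $\beta$. The next lemma uses ellipticity and self-adjointness, but no sign condition.

\begin{lemma}\label{l:carleman}
Let $\cH=\cA$, or let $\cH=\cB$ with $\kappa\neq0$. If $\beta$ is large enough and $\alpha\geq\beta$, then every smooth $f$ satisfies
\begin{multline*}
(\cH f,f)\big|_{t=0}+c\beta\big(\alpha I_0(f)+I_1(f)+\alpha^{-1}I_2(f)\big)\\
\leq KI_0(\partial_tf-\cH f)+\alpha\|f(0)\|^2+K\varepsilon\|f(t_\beta)\|_1^2 .
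\end{multline*}
\end{lemma}

\begin{proof}
Put $y=e^{-\alpha\theta}f$, $r=e^{-\alpha\theta}(\partial_tf-\cH f)$ and $\cS=\cH-\alpha\dot\theta$. Then $\partial_ty=\cS y+r$. Let
\[
q=(\cS y,y),\qquad J=\|\cS y\|^2+\alpha\beta\|y\|^2 .
\]
The derivative $\partial_tw$ is bounded in $C^1$, so the coefficients in \eqref{eq:forms} have bounded time derivatives. Hence
\begin{align*}
\dot q&\geq2(\cS y,\cS y+r)+\alpha\beta\|y\|^2-K\big(\|y\|_1^2+\alpha\|y\|^2\big)\\
&\geq J-\|r\|^2-K\big(\|y\|_1^2+\alpha\|y\|^2\big).
\end{align*}
Ellipticity gives $\|y\|_2\leq K(\|\cS y\|+\alpha\|y\|)$, and interpolation gives $\|y\|_1^2\leq K(\alpha\|y\|^2+\alpha^{-1}\|y\|_2^2)$. Since $\alpha\geq\beta$, it follows that
\[
\alpha\|y\|^2+\|y\|_1^2+\alpha^{-1}\|y\|_2^2\leq KJ/\beta .
\]
So $\dot q\geq\frac12J-\|r\|^2$ for large $\beta$. Integrate over $[0,t_\beta]$, and use
\[
q(0)=(\cH f,f)\big|_{t=0}-\alpha\|f(0)\|^2,\qquad q(t_\beta)\leq K\varepsilon\|f(t_\beta)\|_1^2 .\qedhere
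\]
\end{proof}

\begin{prop}\label{p:key}
There are $\beta$ and $K$, independent of $w$ and $w'$, such that for all $\alpha\geq\beta$,
\begin{equation}\label{eq:key}
\Big[(\cA h,h)+\alpha^{-1}(\cB z,z)\Big]_{t=0}+I_0(v)\leq K\big(\alpha\|v(0)\|^2+\|z(0)\|^2+\varepsilon\big).
\end{equation}
\end{prop}

\begin{proof}
Write $\Sigma=\alpha\|v(0)\|^2+\|z(0)\|^2+\varepsilon$. Both $h$ and $z$ are bounded in $H^1$. By Lemma \ref{l:carleman} and \eqref{eq:dh},
\begin{equation}\label{eq:c1}
(\cA h,h)\big|_{t=0}+c\beta\big(I_1(h)+\alpha^{-1}I_2(h)\big)\leq KI_1(v)+K\Sigma .
\end{equation}
We claim that
\begin{equation}\label{eq:c2}
\alpha^{-1}(\cB z,z)\big|_{t=0}+c\beta I_0(z)\leq K\alpha^{-1}\big(I_2(h)+I_1(v)\big)+K\Sigma .
\end{equation}
If $\kappa\neq0$, apply Lemma \ref{l:carleman} and \eqref{eq:dz}. The term $Y(z)$ contributes $KI_1(z)$, which is absorbed for large $\beta$. Dividing by $\alpha$ gives \eqref{eq:c2}.

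If $\kappa=0$, then $\cB=0$ and $|(Y(z),z)|\leq K\|z\|^2$. So \eqref{eq:dz} gives, for large $\alpha$,
\[
\tfrac{d}{dt}\|z\|^2\leq\tfrac12\alpha\|z\|^2+K\alpha^{-1}\big(\|h\|_2^2+\|v\|_1^2\big).
\]
Multiply by $e^{-2\alpha\theta}$ and integrate. Since $2\dot\theta\geq1$ and $\alpha\geq\beta$, we again obtain \eqref{eq:c2}.

The same integration applied to \eqref{eq:dv} gives
\begin{equation}\label{eq:c3}
c\beta I_0(v)\leq KI_1(v)+K\Sigma .
\end{equation}
Now add \eqref{eq:c1}, \eqref{eq:c2} and \eqref{eq:c3}. By \eqref{eq:elldiff}, $I_1(v)\leq K(I_1(h)+I_0(z)+I_0(v))$. So for large $\beta$ every integral on the right is absorbed by the left, and \eqref{eq:key} follows.
\end{proof}

\subsection{Forward and backward uniqueness}

\begin{thm}\label{t:unique}
Let $\kappa\in\bR$. Two solutions of \eqref{eq:gauge} with the same initial value coincide while both exist. Two solutions of \eqref{eq:flow} that agree at one time agree on their common interval of definition.
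\end{thm}

\begin{proof}
Two solutions of \eqref{eq:gauge} with the same initial value lie in $\cX_N$ on $[0,1/N]$ for large $N$. Then \eqref{eq:key} reads
\[
\int_0^{t_\beta}e^{2\alpha(\theta(t_\beta)-\theta(t))}\|v\|_0^2\,dt\leq K .
\]
Letting $\alpha\to\infty$ shows that $v=0$ on $[0,t_\beta]$. Continuation in time proves the first claim.

By Lemma \ref{l:gauge}, two solutions of $\partial_tw=\nu P(w)$ with the same initial value are, for a short time, pullbacks of two solutions of \eqref{eq:gauge} with that initial value. The latter coincide, and they determine the diffeomorphisms $G_t$. So the former coincide for a short time. Taking $\nu=1$ and $\nu=-1$, we see that the set of times at which two solutions of \eqref{eq:flow} agree is open. It is also closed.
\end{proof}

\section{Non-existence for generic initial data}

In this section we use the boundary term in \eqref{eq:key} as an obstruction to solvability. Let $\cX^\nu\subset\cX$ be the set of initial values of solutions of $\partial_tw=\nu P(w)$, each defined on some interval $[0,t_0)$.

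\begin{thm}\label{t:nonexist}
If $\nu=1$ and $\kappa<0$, or if $\nu=-1$ and $\kappa\in\bR$, then $\cX^\nu$ is dense and meagre in $\cX$.
\end{thm}

\begin{proof}
\emph{Density.} Suppose $\kappa<0$. By Proposition \ref{p:nondeg}(2), every open set contains a point through which a solution of \eqref{eq:gauge} passes at an interior time $t_1$. By Lemma \ref{l:gauge}, a solution of \eqref{eq:flow} passes through the same point, so it lies in both $\cX^1$ and $\cX^{-1}$. If $\kappa\geq0$, the solution $w(t)$ of Theorem \ref{t:exist} lies in $\cX^{-1}$ for $t>0$, and tends to $w_0$ as $t\to0$.

\emph{Meagreness.} Let $\cF_N$ be the set of initial values of solutions of \eqref{eq:gauge} in $\cX_N$ on $[0,1/N]$. By Lemma \ref{l:gauge}, $\cX^\nu\subset\bigcup_{N\in\mathbb N}\cF_N$. We show that each $\cF_N$ is nowhere dense.

By Proposition \ref{p:key}, any two points $w,w'\in\cF_N$ satisfy
\begin{equation}\label{eq:obstr}
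(\cA h,h)+\alpha^{-1}(\cB z,z)\leq K\big(\alpha\|v\|^2+\|z\|^2+e^{-3\alpha/(4\beta)}\big)\qquad\text{for all }\alpha\geq\beta .
\end{equation}
This inequality involves only $w$ and $w'$, and depends continuously on them. So it also holds on the closure $\overline{\cF_N}$. Suppose that $w$ is an interior point of $\overline{\cF_N}$.

Choose a small coordinate ball, a coordinate function $x$ on it, and a cutoff $\zeta\not\equiv0$ supported in the ball. Since $\rG_2$ acts transitively on $S^6$, there is an orthonormal frame on the ball with $e_7=dx/|dx|$ and
\[
\psi=\tfrac12\omega^2+\rho_-\wedge e_7,\qquad \omega=e_1\wedge e_2+e_3\wedge e_4+e_5\wedge e_6 ,
\]
where $\rho_-$ is a $3$-form in $e_1,\dots,e_6$. Define
\[
(S,X)=\begin{cases}(0,\ \zeta e_7)&\text{if }\nu=1,\\ \big(\zeta(e_1\otimes e_1-e_2\otimes e_2),\ 0\big)&\text{if }\nu=-1.\end{cases}
\]
In both cases $S\diamond\omega=0$ and $S(e_7,\cdot)=0$. Hence $e^{-4\phi}(S\diamond\psi-X\wedge\varphi)=dx\wedge\eta$ for a $3$-form $\eta$ supported in the ball. For large $\lambda$, put $\delta=e^{-\lambda}$ and define $w'$ by
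\[
\Psi'=\Psi+\delta\lambda^{-1}d\big(\sin(\lambda x)\,\eta\big),\qquad \phi'=\phi .
\]
Then $w'\to w$ in $\cX$ as $\lambda\to\infty$, so $w'\in\overline{\cF_N}$ for large $\lambda$. Terms quadratic in $\delta$ are smaller than $\delta$ times any power of $\lambda^{-1}$. So \eqref{eq:var} and \eqref{eq:u} give
\[
v=O(\delta),\qquad h_1=-2\delta\cos(\lambda x)S+O(\delta\lambda^{-1}),\qquad z=\delta\lambda\sin(\lambda x)\,dx(X)+O(\delta),
\]
and $h_2=0$. Differentiating an error term costs at most a factor $\lambda$. Take $\alpha=\lambda^{3/2}$, so that $e^{-3\alpha/(4\beta)}=o(\delta^2)$. We evaluate \eqref{eq:obstr} using \eqref{eq:forms} and the fact that $\sin^2(\lambda x)$ and $\cos^2(\lambda x)$ tend weakly to $\frac12$.

If $\nu=1$ and $\kappa<0$, then
\[
(\cB z,z)\geq c\delta^2\lambda^4,\qquad (\cA h,h)=O(\delta^2),\qquad \|z\|^2=O(\delta^2\lambda^2).
\]
So \eqref{eq:obstr} gives $c\lambda^{5/2}\leq K\lambda^2$.

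If $\nu=-1$, then $\Div h_1=O(\delta)$ because $S(dx,\cdot)=0$. Hence
\[
(\cA h,h)\geq c\delta^2\lambda^2,\qquad (\cB z,z)=O(\delta^2\lambda^2),\qquad \|z\|^2=O(\delta^2).
\]
So \eqref{eq:obstr} gives $c\lambda^2\leq K\lambda^{3/2}$.

Both conclusions are false for large $\lambda$. Thus $\overline{\cF_N}$ has empty interior.
\end{proof}

Theorems \ref{t:exist}, \ref{t:unique} and \ref{t:nonexist} prove Theorems \ref{t:main1} and \ref{t:main2} in case (I), and Theorem \ref{t:main3} in case (II).

\section{Dimensional reduction of the Laplacian coflow}\label{s:red}

We end with explicit examples. Let $\varrho=e^{2\pi i/3}$ and $M=(\mathbb C/\mathbb Z[\varrho])^3\times S^1$. Let $\omega$ and $\Omega=dz^1\wedge dz^2\wedge dz^3$ be the standard forms on the first factor, and let $x$ be the coordinate on $S^1$. For any smooth $\vartheta_0\colon S^1\to\bR/2\pi\mathbb Z$, the $\rG_2$-structure
\begin{equation}\label{eq:ansatz}
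\varphi_0=\omega\wedge dx+\re(e^{i\vartheta_0}\Omega),\qquad \psi_0=\tfrac12\omega^2+\im(e^{i\vartheta_0}\Omega)\wedge dx
\end{equation}
is coclosed and induces the flat metric. The coflows were reduced under this ansatz in \cite{KMT,Gri16}. Theorem \ref{t:unique} shows that every solution must respect the ansatz.

\begin{prop}
Let $k<1$ and $A=0$. If $\vartheta_0$ is not real analytic, then \eqref{eq:coflow} has no solution with initial value \eqref{eq:ansatz}.
\end{prop}

\begin{proof}
Suppose that a solution exists. By uniqueness, it is invariant under translations of the first factor. It is also invariant under the subgroup of ${\rm SU}(3)$ generated by ${\rm diag}(1,\varrho,\varrho^2)$ and the cyclic permutation of the coordinates. This group contains $\varrho\cdot{\rm id}$ and acts irreducibly on $\mathbb C^3$. Hence
\[
\psi=\tfrac12p\,\omega^2+\im(q\,\Omega)\wedge dx
\]
for a real function $p(x,t)$ and a nowhere vanishing complex function $q(x,t)$. Since $\psi$ is closed and its class is constant, $p=1$.

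Write $q\,dx=e^{i\vartheta}ds$ with $ds=|q|\,dx$. Then $\varphi=\omega\wedge ds+\re(e^{i\vartheta}\Omega)$, and
\[
\star d\varphi=\vartheta_s\re(e^{i\vartheta}\Omega),\qquad u=\vartheta_s .
\]
So \eqref{eq:coflow} becomes $\partial_t\psi=(1-k)\,d\big(\vartheta_s\re(e^{i\vartheta}\Omega)\big)$, that is, $\partial_tq=(k-1)\partial_x\partial_se^{i\vartheta}$. A suitable primitive $\mathbf c(\cdot,t)\colon\bR\to\mathbb C$ of $q$ is a plane curve, periodic up to a fixed translation, with arclength $s$ and tangent angle $\vartheta$. It satisfies
\[
\partial_t\mathbf c=(k-1)\,\partial_s^2\mathbf c .
\]
After reversing and rescaling time, this is a curve shortening flow that arrives at $\mathbf c(\cdot,0)$, and it can be continued for a short while beyond that time.

Locally the curves are graphs of a solution of $y_t=y_{\xi\xi}/(1+y_\xi^2)$. Smooth solutions of analytic parabolic equations are analytic in the space variable at interior times \cite{Fri}. Thus $\mathbf c(\cdot,0)$ is an analytic curve, and its tangent angle $\vartheta_0$ is an analytic function of its arclength $x$.
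\end{proof}

\begin{rmk}
For $k=1$ and $A=0$, the same computation shows that every structure \eqref{eq:ansatz} is stationary. So at the threshold the coflow is well posed, but it does not smooth the torsion.
\end{rmk}

\end{document}
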